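\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[A noncentral operator in the commutant]{Finite partitions give a
noncentral operator in the commutant of the adjoint center}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be the Marcinkiewicz sequence space $m_\psi$, $\psi(t)=\log(1+t)$.
Duru, Kitover and Orhon proved that some bounded operator on $X^*$ commutes
with the adjoints of all central operators on $X$ and carries a Dixmier
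trace to a disjoint one. Thus the commutant of these adjoints can be larger
than the center of the dual, even if the center of $X$ is topologically
full. We give a short elementary proof. The operator is an ultrafilter limit
of explicit finite rank operators indexed by the finite partitions of $\N$;
no representation theorem, operator extension theorem or vector-valued mean
is needed. The traces are shown to be disjoint by sorting the coordinates of
a sequence according to their size. The argument treats real and complex
scalars together, and the operator it produces is positive and has norm one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach lattice over $\R$ or $\C$. Its \emph{ideal center}
$Z(X)$ consists of the \emph{central} operators, those $S\in L(X)$ for which
$|Sx|\le\kappa|x|$ holds with a constant $\kappa$ independent of $x$. The
center is \emph{topologically full} if the closure of each orbit $Z(X)x$ is
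the closed ideal generated by $x$. Put $Z^*(X)=\{S^*:\ S\in Z(X)\}$, and
denote by $(Z^*(X))^{\com}$ the commutant of this set in $L(X^*)$. One
always has
\begin{equation}\label{e:inclusion}
Z(X^*)\subseteq(Z^*(X))^{\com}.
\end{equation}
By~\cite[Theorem~9.11(1)]{AAK}, the two sides coincide when $X$ has a
topological order unit. Part~(2) of the same theorem claims this for all
lattices with a topologically full center. Orhon~\cite[Remark~4]{Or10} listed
that claim as unresolved, and it was recently disproved by Duru, Kitover and
Orhon~\cite[Theorem~1]{DKO}. Their example is the Marcinkiewicz sequence
space $m_\psi$ with $\psi(t)=\log(1+t)$ (see Section~\ref{s:space}).

\begin{introthm}[Duru, Kitover, Orhon]\label{ti:counter}
Let $X$ be the real or the complex space $m_\psi$. Then $X$ is Dedekind
complete and its center is topologically full, but the inclusion
\eqref{e:inclusion} is strict: there are disjoint positive Dixmier traces
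$s_1,s_2$ on $X$ and an operator $T\in(Z^*(X))^{\com}\setminus Z(X^*)$ with
$Ts_1=s_2$.
\end{introthm}

The only earlier proof known to us is that of~\cite{DKO}. It represents the
center of the band generated by $s_2$ as a space $C(K)$, and uses two-sided
norm estimates to define a bounded map from the orbit of $s_1$ into $C(K)$.
This map is extended to $X^*$ by the Goodner--Nachbin--Kelley theorem. The
extension is then averaged with a $C(K)$-valued invariant mean, which is
obtained from the Hahn--Banach--Kantorovich theorem.

In this paper all these steps are replaced by the formula
\[
(T\varphi)(x)=\lim_\pi\ \sum_{A\in\pi}\varphi(x_A)\,s_2(1_Ax)
\qquad(\varphi\in X^*,\ x\in X).
\]
Here $\pi$ runs over the finite partitions of $\N$, the limit is taken along
an ultrafilter, and $x_A$ is a copy of one fixed sequence placed on the set
$A$ (or $0$ if $A$ is finite). The required properties of $T$ can be read off
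from the finite sums. We also shorten the proof that $s_1$ and $s_2$ are
disjoint. In~\cite[Lemma~4.9 and Proposition~4.10]{DKO} a sequence is cut at
ranks that depend on the sequence and are found by an integral estimate. We
cut it at values fixed in advance.

From~\cite{DKO} we keep the space, the use of test vectors $x_A$, and the
idea of separating two traces by placing them on alternating scales. The
traces themselves go back to Dixmier~\cite{Di66}. Taking a pointwise limit of
a bounded net of operators is a standard compactness device, often associated
with Lindenstrauss~\cite{Li}. Estimating partial sums through the coordinates
above a given level is familiar from Lidskii-type formulas for Dixmier
traces; the two estimates in Lemma~\ref{l:gap} have close analogues
in~\cite[Section~2]{SSZ}. No result of~\cite{DKO} is assumed.

Section~\ref{s:prelim} describes the center of a sequence lattice.
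Section~\ref{s:abstract} constructs the operator, and Section~\ref{s:traces}
the traces. In Section~\ref{s:counter} we deduce Theorem~\ref{ti:counter} and
add two remarks on the scope of the method. Section~\ref{s:problems} poses a
question.

\section{Preliminaries}\label{s:prelim}

The scalars may be real or complex throughout. A \emph{Banach sequence
lattice} is a Banach space $X$ of scalar sequences, containing the unit
vectors $e_n$, such that $x\in X$ and $|y|\le|x|$ imply $y\in X$ and
$\|y\|\le\|x\|$. We write $c_{00}$ for the span of the $e_n$. For
$g\in\ell^\infty$ let $M_gx=gx$; then $\|M_g\|\le\|g\|_\infty$. Positive
functionals $\varphi,\chi\in X^*$ satisfy $|\varphi(x)|\le\varphi(|x|)$, and
their infimum is given by the Riesz--Kantorovich
formula~\cite[Theorem~1.18]{AB}
\begin{equation}\label{e:RK}
(\varphi\wedge\chi)(x)=\inf\{\varphi(y)+\chi(z):\ y,z\ge0,\ y+z=x\}
\qquad(x\ge0).
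\end{equation}
They are \emph{disjoint}, written $\varphi\perp\chi$, if
$\varphi\wedge\chi=0$. The next lemma is standard.

\begin{lemma}\label{l:center}
A Banach sequence lattice $X$ is Dedekind complete, its center is
$Z(X)=\{M_g:\ g\in\ell^\infty\}$, and this center is topologically full.
\end{lemma}

\begin{proof}
If a nonempty set of real elements of $X$ is bounded above in $X$, its
coordinatewise supremum lies between two elements of $X$, and so belongs to
$X$. This is Dedekind completeness.

Each $M_g$ is central. Conversely, let $|Sx|\le\kappa|x|$ for all $x$, and
put $g_n=(Se_n)_n$, so that $|g_n|\le\kappa$. The $n$-th coordinate of
$x-x_ne_n$ is zero, hence so is that of $S(x-x_ne_n)$. Thus $(Sx)_n=g_nx_n$.

Finally, $|y|\le c|x|$ holds for some $c$ exactly when $y=gx$ for some
$g\in\ell^\infty$. So $Z(X)x$ is the ideal generated by $x$.
\end{proof}

\section{A sufficient condition for strict inclusion}\label{s:abstract}

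\begin{theorem}\label{t:abstract}
Let $X$ be a Banach sequence lattice, and let $0\le\varphi_2\in X^*$ vanish
on $c_{00}$. For each infinite $A\subseteq\N$ let $0\le x_A\in X$ be supported
in $A$, with $\|x_A\|\le1$. Then there is a positive operator
$T\in(Z^*(X))^{\com}$ such that $\|T\|\le\|\varphi_2\|$ and
$T\varphi_1=\varphi_2$ for every $\varphi_1\in X^*$ satisfying
\begin{equation}\label{e:one}
\varphi_1(x_A)=1\qquad\text{for all infinite }A\subseteq\N.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: finite partitions.} Put $x_A=0$ for finite $A$. For a partition
$\pi$ of $\N$ into finitely many blocks, define a positive operator on $X$ by
\[
R_\pi x=\sum_{A\in\pi}\varphi_2(1_Ax)\,x_A .
\]
It has three properties.
\begin{enumerate}
\item[(a)] $\|R_\pi x\|\le\sum_{A\in\pi}\varphi_2(1_A|x|)=\varphi_2(|x|)\le
\|\varphi_2\|\,\|x\|$.
\item[(b)] If \eqref{e:one} holds, then $\varphi_1(R_\pi x)=
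\sum_{A\in\pi}\varphi_2(1_Ax)=\varphi_2(x)$, because $\varphi_2(1_Ax)=0$ for
the finite blocks $A$.
\item[(c)] If $g$ takes a constant value $g_A$ on each block $A\in\pi$, then
$R_\pi(gx)=gR_\pi x$. Indeed, both sides equal
$\sum_{A\in\pi}g_A\varphi_2(1_Ax)x_A$, since $x_A$ is supported in $A$.
\end{enumerate}

\emph{Step 2: the limit.} Any two finite partitions have a common finite
refinement. Hence there is an ultrafilter $\mathcal U$ on the set of finite
partitions that contains, for each $\pi_0$, the set of refinements of
$\pi_0$. Define
\[
(T\varphi)(x)=\lim_{\pi\to\mathcal U}\varphi(R_\pi x)
\qquad(\varphi\in X^*,\ x\in X).
\]
By (a) the limit exists and has modulus at most
$\|\varphi_2\|\,\|\varphi\|\,\|x\|$. It is bilinear, and it is nonnegative for
$\varphi\ge0$, $x\ge0$. So $T$ is a positive operator on $X^*$ with
$\|T\|\le\|\varphi_2\|$. By (b), $T\varphi_1=\varphi_2$ whenever
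\eqref{e:one} holds.

\emph{Step 3: commutation.} Let $g$ take finitely many values. Then (c)
applies to every refinement of the partition into level sets of $g$, so
\[
(TM_g^*\varphi)(x)=\lim_{\pi\to\mathcal U}\varphi(gR_\pi x)
=\lim_{\pi\to\mathcal U}\varphi(R_\pi(gx))=(M_g^*T\varphi)(x).
\]
Such $g$ are dense in $\ell^\infty$, so $T$ commutes with every $M_g^*$. By
Lemma~\ref{l:center}, $T\in(Z^*(X))^{\com}$.
\end{proof}

\section{The Marcinkiewicz space and its traces}\label{s:traces}

\subsection{The space}\label{s:space}
Let $\psi(t)=\log(1+t)$. For $x\in c_0$ and $u\ge0$ put
\[
G_x(u)=\sup\Bigl\{\sum_{n\in J}|x_n|:\ J\subseteq\N,\ \#J\le e^u\Bigr\},
\qquad F_x(u)=\frac{G_x(u)}{\psi(e^u)} .
\]
Thus $G_x(u)$ is the sum of the first $\lfloor e^u\rfloor$ terms of the
decreasing rearrangement of $|x|$. The space $X=m_\psi$ is the Banach
sequence lattice of all $x\in c_0$ for which $\|x\|=\sup_uF_x(u)$ is finite.

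For infinite $A\subseteq\N$, let $x_A$ have the value $\psi(j)-\psi(j-1)$ at
the $j$-th element of $A$ and vanish off $A$. These values decrease, so
$G_{x_A}(u)=\psi(\lfloor e^u\rfloor)$. Hence $\|x_A\|=1$ and
$F_{x_A}(u)\to1$ as $u\to\infty$.

\subsection{Dixmier traces}
An \emph{invariant mean} is a positive linear functional $\omega$ on the
space of bounded real Borel functions on $[0,\infty)$ such that $\omega(1)=1$
and $\omega(H(\cdot+c))=\omega(H)$ for all $c\ge0$. It satisfies
$|\omega(H)|\le\sup_{u\ge c}|H(u)|$ for every $c$, so it annihilates the
functions that tend to $0$. We recall Dixmier's construction~\cite{Di66}
with its proof.

\begin{proposition}\label{p:dixmier}
For an invariant mean $\omega$, the map $x\mapsto\omega(F_x)$, $x\ge0$,
extends to a positive functional $\Tr_\omega\in X^*$ of norm one. It vanishes
on $c_{00}$, and $\Tr_\omega(x_A)=1$ for every infinite $A$.
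\end{proposition}

\begin{proof}
For $x,y\ge0$ we have $G_{x+y}(u)\le G_x(u)+G_y(u)\le G_{x+y}(u+\log2)$; for
the second inequality take the union of two index sets. Therefore
\begin{equation}\label{e:add}
F_{x+y}(u)\le F_x(u)+F_y(u)\le F_{x+y}(u+\log2)
+\|x+y\|\Bigl(\frac{\psi(2e^u)}{\psi(e^u)}-1\Bigr).
\end{equation}
The last term tends to $0$, so $\omega(F_{x+y})=\omega(F_x)+\omega(F_y)$. The
map is also positively homogeneous, hence extends linearly to $X$, and
$|\Tr_\omega(x)|\le\Tr_\omega(|x|)\le\|x\|$. The remaining claims hold because
$F_x\to0$ for $x\in c_{00}$ and $F_{x_A}\to1$.
\end{proof}

The functionals $\Tr_\omega$ are the \emph{Dixmier traces} on $X$.

\subsection{Disjoint traces}\label{s:disjoint}
Fix numbers $0<\alpha_k<\beta_k$ with
\begin{equation}\label{e:scales}
\beta_1<\beta_2<\cdots,\qquad\beta_k-\alpha_k\to\infty,\qquad
\beta_{k-1}/\alpha_k\to0 ;
\end{equation}
for instance, $\alpha_k=k!$ and $\beta_k=2\alpha_k$. Let $E_k(H)$ be the
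average of $H$ over $[\alpha_k,\beta_k]$. Choose a weak$^*$ cluster point
$\omega_1$ of $(E_{2k-1})$ and a weak$^*$ cluster point $\omega_2$ of
$(E_{2k})$. Both are invariant means, since
\[
|E_k(H(\cdot+c))-E_k(H)|\le\frac{2c\|H\|_\infty}{\beta_k-\alpha_k}\to0 .
\]
Put $s_1=\Tr_{\omega_1}$ and $s_2=\Tr_{\omega_2}$. (The choice $\alpha_1=2$,
$\beta_k=\alpha_k^2$, $\alpha_{k+1}=\beta_k^2$ gives the traces used
in~\cite[Theorem~5.1]{DKO}.)

\begin{lemma}\label{l:gap}
Let $0\le x\in X$, $\|x\|\le1$, and $0\le a<b$. If no coordinate of $x$ lies
in $(e^{-b},e^{-a}]$, then $G_x(u)\le2a+2$ for $0\le u\le b$.
\end{lemma}

\begin{proof}
Let $N$ be the number of coordinates exceeding $e^{-a}$; it is finite since
$x\in c_0$. Their sum is at most $\psi(N)$, so
$Ne^{-a}\le\psi(N)\le\sqrt N$. Thus $N\le e^{2a}$, and the sum is at most
$\psi(e^{2a})\le2a+1$. Every other coordinate is at most $e^{-b}$, so at most
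$e^u$ of them add up to at most $1$.
\end{proof}

\begin{proposition}\label{p:disjoint}
The traces $s_1$ and $s_2$ are disjoint.
\end{proposition}

\begin{proof}
Let $0\le x\in X$, $\|x\|\le1$. The intervals
$D_k=(e^{-\beta_k},e^{-\beta_{k-1}}]$, $k\ge2$, are pairwise disjoint. Put
$y_n=x_n$ if $x_n\in D_k$ for some even $k$, and $y_n=0$ otherwise; let
$z=x-y$. For odd $k\ge3$ no coordinate of $y$ lies in $D_k$. By
Lemma~\ref{l:gap} and the inequality $\psi(e^u)\ge u$,
\[
0\le F_y(u)\le\frac{2\beta_{k-1}+2}{\alpha_k}\qquad
(\alpha_k\le u\le\beta_k,\ k\ge3\text{ odd}).
\]
This bound tends to $0$ by \eqref{e:scales}, so $s_1(y)=0$. For even $k$ no
coordinate of $z$ lies in $D_k$, and the same estimate gives $s_2(z)=0$. By
\eqref{e:RK}, $(s_1\wedge s_2)(x)=0$.
\end{proof}

\section{The counterexample}\label{s:counter}

Together with Lemma~\ref{l:center} and Proposition~\ref{p:disjoint}, the
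following statement contains Theorem~\ref{ti:counter}.

\begin{theorem}\label{t:counter}
Let $X$ be the real or the complex space $m_\psi$, $\psi(t)=\log(1+t)$, and
let $s_1,s_2$ be as in Section~\ref{s:disjoint}. There is a positive operator
$T\in(Z^*(X))^{\com}$ of norm one that maps every Dixmier trace to $s_2$. In
particular $Ts_1=s_2$, and $T\notin Z(X^*)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:dixmier}, Theorem~\ref{t:abstract} applies to
$\varphi_2=s_2$ and the vectors $x_A$, and every Dixmier trace satisfies
\eqref{e:one}. This gives $T$, with $\|T\|=1$ because $Ts_2=s_2$. If $T$ were
central, we would have $0\le s_2=Ts_1\le\kappa s_1$ for some $\kappa$. Since
$s_1\perp s_2$, this would force $s_2=0$, whereas $s_2(x_\N)=1$.
\end{proof}

\begin{remark}\label{r:general}
\emph{General Banach lattices.} The same construction proves the abstract
criterion~\cite[Theorem~3.1]{DKO}. Let the band projections of a Banach
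lattice $X$ span a dense subspace of $Z(X)$. Let $\varphi_1,\varphi_2\in X^*$
and $\gamma>0$, and suppose that $\|P^*\varphi_1\|\ge1/\gamma$ for each band
projection $P$ with $P^*\varphi_2\ne0$. For these $P$ choose $x_P\in PX$ with
$\varphi_1(x_P)=1$ and $\|x_P\|\le2\gamma$; for the others put $x_P=0$. Let
$\pi$ run over the finite decompositions of $I$ into disjoint band
projections, and put $R_\pi x=\sum_{P\in\pi}\varphi_2(Px)x_P$. Then
$\|R_\pi x\|\le2\gamma|\varphi_2|(|x|)$, $R_\pi^*\varphi_1=\varphi_2$, and
$R_\pi$ commutes with each $P\in\pi$. Steps 2 and 3 of the proof of
Theorem~\ref{t:abstract} yield $T\in(Z^*(X))^{\com}$ with
$T\varphi_1=\varphi_2$.

The hypotheses in~\cite{DKO} imply those above. The central involutions used
there are the operators $2P-I$. Moreover, if $P^*\varphi_2\ne0$, then $P^*$
has norm one on the band generated by $\varphi_2$, and the norm inequality
assumed there gives $1\le\gamma\|P^*\varphi_1\|$.
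\end{remark}

\begin{remark}\label{r:psi}
\emph{Other functions $\psi$.} The inclusion \eqref{e:inclusion} is strict for
$m_\psi$ whenever $\psi$ is concave and increasing, $\psi(0)=0$,
$\psi(\infty)=\infty$ and $\liminf_{t\to\infty}\psi(2t)/\psi(t)=1$. This
answers the sequence space part of the last question
in~\cite[Problem~8.2]{DKO}.

Indeed, the assumptions force $\psi(t)/t\to0$. If $\|x\|\le1$ and $N$
coordinates of $|x|$ exceed $\delta>0$, then $N\delta\le\psi(N)$; so the sum
of these coordinates has a bound $C(\delta)$ independent of $x$. By concavity,
$\psi(mt)-\psi(t)\le(m-1)(\psi(2t)-\psi(t))$ for $m\ge2$. Starting from
$\beta_0=0$, we can therefore choose $\alpha_k>\beta_{k-1}$ and
$\beta_k=\alpha_k+k$ so that
\[
\psi(2e^{\beta_k})\le(1+1/k)\,\psi(e^{\alpha_k}),\qquad
C(e^{-\beta_{k-1}})+1\le\psi(e^{\alpha_k})/k .
\]
Define $\omega_1,\omega_2$ from these intervals. By the first inequality they
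annihilate the last term of \eqref{e:add}, so Proposition~\ref{p:dixmier}
holds for both. The bound in Lemma~\ref{l:gap} becomes $C(e^{-a})+1$, and by
the second inequality the bound in Proposition~\ref{p:disjoint} becomes
$1/k$. Hence $s_1\perp s_2$, and Theorem~\ref{t:abstract} gives a noncentral
$T$ as before.
\end{remark}

\section{An open problem}\label{s:problems}

The operators constructed on the duals of the spaces $m_\psi$ are positive.
We do not know whether this can always be arranged.

\begin{problem}
Suppose that $X$ has a topologically full center and that the inclusion
\eqref{e:inclusion} is strict. Must $(Z^*(X))^{\com}$ contain a positive
noncentral operator?
\end{problem}

\end{document}
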